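\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usetikzlibrary{decorations.pathmorphing}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Hamiltonicity of mildly pseudorandom graphs\\ via random ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that every $(n,d,\lambda)$-graph with $\lambda\le(1-\delta)d$ and $d\ge C\delta^{-5}(\log n)^3$ has a Hamilton cycle. This contains a recent theorem of M\"uyesser, which has $\delta^{-6}$ in place of $\delta^{-5}$.

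The proof builds a chain of absorbers out of random walks, one path at a time. The chain occupies little of any neighbourhood, so the rest of the graph can be cut into random layers and covered by perfect matchings. The chain then absorbs all the resulting cycles. The only outside tools are Hall's theorem and one martingale inequality.
\end{abstract}

\section{Introduction}

A $d$-regular graph on $n\ge3$ vertices is an \emph{$(n,d,\lambda)$-graph} if, apart from one copy of $d$, the eigenvalues of its adjacency matrix lie in $[-\lambda,\lambda]$. Krivelevich and Sudakov~\cite{KS} conjectured that such a graph is Hamiltonian once $d/\lambda$ exceeds a large constant, and this was proved by Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy, and Sudakov~\cite{DMMPS}. Less is known when $\lambda$ is close to $d$, where sets may expand by a factor only slightly larger than one. The expected answer is recorded as folklore in~\cite{Muy}.

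\begin{conjecture}\label{conj}
Fix $\delta\in(0,1)$. If $d$ is large enough in terms of $\delta$, then all $(n,d,(1-\delta)d)$-graphs are Hamiltonian.
\end{conjecture}

Brada\v{c} and Janzer~\cite{BJ} obtained this conclusion when $n$ is large and $d\ge(\delta^{-1}\log n)^{10^9}$. M\"uyesser~\cite{Muy} then found a shorter argument which needs only $d\ge C\delta^{-6}(\log n)^3$. The purpose of this note is to give a simpler proof of M\"uyesser's theorem. It also saves a factor of $\delta^{-1}$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $\delta\in(0,1)$, every $(n,d,\lambda)$-graph with $\lambda\le(1-\delta)d$ and $d\ge C\delta^{-5}(\log n)^3$ is Hamiltonian.
\end{theorem}

We make no progress on Conjecture~\ref{conj} for bounded degrees.

\medskip
\noindent\textbf{Remarks on the proof, attributions, and AI declaration.}
As in~\cite{Muy}, we cover most of the graph by perfect matchings between random layers, and use a small flexible structure to merge the resulting cycles. The matchings come from applying matrix concentration first to rows and then to columns. We take this idea from~\cite{Muy}, where the sampling statement is attributed to Ferber, Han, Mao, and Vershynin~\cite{FHMV}. Our gadget, a cycle with paths attached like rungs, is a variant of the absorbers of K\"uhn and Osthus~\cite{KO} and Montgomery~\cite{Mon}. It is closely related to the comparators of~\cite{HMMP,Muy}, and it plays the role of the Hamilton routers of~\cite{BMMP}.

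The simplification lies in how the structure is found. In~\cite{Muy} it is embedded in a random reservoir. This requires expansion of the reservoir, a connecting lemma proved by expander pruning and Haxell's theorem, a packing of short even cycles, a routing network, and a perturbation lemma to put the unused part of the reservoir back into the layers. We need none of these. We build the structure from random walks in the whole graph and choose the layers afterwards.

Building an absorber from random walks, and comparing a walk with prescribed ends to two free walks, are ideas of Brada\v{c} and Janzer~\cite{BJ}. They need the absorber to meet all neighbourhoods almost equally, and this is the most technical part of their paper. Our observation is that exact matchings between layers need only a crude upper bound on these intersections. Such a bound follows from stationarity if the paths are chosen one at a time, with each walk run in a slightly out-of-date copy of the remaining graph.

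No result of the papers above is used in the proof. This note was written by an AI model.

\section{Spectral results, matching random sets}

We begin by fixing notation for the whole paper. Let $G$ be as in Theorem~\ref{thm:main}, with vertex set $V$ and adjacency matrix $A$. Halving $\delta$ and adjusting $C$, we may assume that $\delta\le1/2$. We may also take $\lambda=(1-\delta)d$. Set
\[
\eps=\frac{\delta}{20},\quad \ell=\Big\lceil \frac{4\log n}{\delta}\Big\rceil,\quad L=3\ell,\quad s=2L^2,\quad m=\Big\lfloor\frac{\eps n}{2000s}\Big\rfloor,\quad D=\frac{md}{n}.
\]
Our paths will have length about $L$, our gadgets at most $s$ new vertices each, and our layers exactly $m$ vertices. Since $s=O(\delta^{-2}\log^2n)$ and $n>d$, taking $C$ large ensures that $n$ and $m$ are large and that
\begin{equation}\label{eq:par}
200\eps^{-2}\log n\le D\le\frac{\eps d}{2000s},\qquad d\ge50sL.
\end{equation}

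We write $\norm{\cdot}$ for the Euclidean and operator norms, $\preceq$ for the positive semidefinite order, and $J$ for the all-ones matrix. The spectral hypothesis is used in the form
\begin{equation}\label{eq:M}
A=\frac{\delta d}{n}J+M,\qquad\text{where }\norm{M}\le\lambda .
\end{equation}
Indeed, $M$ has eigenvalue $(1-\delta)d$ on constant vectors and agrees with $A$ on their orthogonal complement.

Let $d(v,W)$ be the number of neighbours of $v$ in $W$. Call $W\subseteq V$ \emph{thin} if $d(v,W)\le\eps d$ for every $v\in V$. By double counting, a thin set has at most $\eps n$ vertices.

We will consider random processes that \emph{use} vertices one after another, never using a vertex twice. A \emph{draw} is a move which, given the past, uses a uniformly random unused vertex. As long as at most $\eps n$ vertices have been used,
\begin{equation}\label{eq:draw}
\text{a draw takes any given value with conditional probability at most }(1+2\eps)/n.
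\end{equation}
The next lemma says that two sets of draws can be matched, whatever else the process does, provided that the rest of what it uses is thin.

\begin{lemma}[Matching lemma]\label{lem:match}
Consider a process that uses at most $\eps n$ vertices, and specify $2m$ of its draws in advance. Let $U$ be the set of outcomes of the first $m$ of these, $U'$ the set of outcomes of the last $m$, and $Z$ the set of all other vertices used. Then the probability that $Z$ is thin and $G[U,U']$ has no perfect matching is at most $n^{-2}$.
\end{lemma}

All our concentration estimates come from the following inequality. Here $\E_{i-1}$ denotes expectation given the past.

\begin{theorem}[Matrix Freedman {\cite[Theorem 1.2]{Tropp}}]\label{thm:freedman}
Let $Y_1,\dots,Y_k$ be a martingale difference sequence of real symmetric $N\times N$ matrices. Suppose that $\lambda_{\max}(Y_i)\le R$ for all $i$ and $\norm{\sum_i\E_{i-1}Y_i^2}\le\sigma^2$, almost surely. Then, for $\tau\ge0$,
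\[
\PP\Big(\lambda_{\max}\Big(\sum_iY_i\Big)\ge\tau\Big)\le N\exp\Big(-\frac{\tau^2/2}{\sigma^2+R\tau/3}\Big).
\]
\end{theorem}

\begin{corollary}\label{cor:conc}
Let $X_1,\dots,X_k$ be an adapted sequence of symmetric $N\times N$ matrices with $0\preceq X_i\preceq RI$. Suppose that $\Sigma:=\sum_i\E_{i-1}X_i\preceq\mu I$ always holds. Then, for $0<\eta\le1$,
\[
\PP\Big(\Big\lVert\sum_iX_i-\Sigma\Big\rVert\ge\eta\mu\Big)\le2Ne^{-\eta^2\mu/(3R)}.
\]
\end{corollary}

\begin{proof}
The matrices $Y_i=X_i-\E_{i-1}X_i$ satisfy $\norm{Y_i}\le R$ and $\E_{i-1}Y_i^2\preceq\E_{i-1}X_i^2\preceq R\,\E_{i-1}X_i$. Apply Theorem~\ref{thm:freedman} to $(Y_i)$ and to $(-Y_i)$, with $\sigma^2=R\mu$ and $\tau=\eta\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
Let $p=m/n$, so that $D=pd$, and let $Y$ denote either $U$ or $U'$.

\emph{Degrees.} Fix $v\in V$. Apply Corollary~\ref{cor:conc} to the indicators that the draws of $Y$ land in $N(v)$, with $N=R=1$, $\eta=\eps$ and, by~\eqref{eq:draw}, $\mu=(1+2\eps)D$. Except with probability $2e^{-\eps^2D/3}$, the count $d(v,Y)$ is within $2\eps D$ of the sum $\Sigma$ of the conditional probabilities. Suppose this holds for all $v$ and both choices of $Y$. Then $d(v,Y)\le2D$. If $Z$ is thin, it follows that $v$ never has more than $\eps d+4D\le2\eps d$ used neighbours. Hence $\Sigma\ge(1-2\eps)D$, and
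\begin{equation}\label{eq:deg}
d(v,U),\ d(v,U')\ge(1-4\eps)D\qquad\text{for all }v\in V.
\end{equation}

\emph{Norms.} Let $F$ be a matrix with at most $n$ rows and with columns $(f_v)_{v\in V}$, determined before the first draw of $Y$. Suppose that $\norm F^2\le\Lambda$ and $\norm{f_v}^2\le R$ for all $v$. Let $F_Y$ consist of the columns indexed by $Y$, so that $F_YF_Y^{\mathsf T}=\sum_{v\in Y}f_vf_v^{\mathsf T}$. By~\eqref{eq:draw}, each of these $m$ summands has conditional expectation $\preceq\frac{1+2\eps}{n}FF^{\mathsf T}$. Corollary~\ref{cor:conc}, with $\mu=(1+2\eps)p\Lambda$ and $\eta=\eps$, therefore gives
\begin{equation}\label{eq:sample}
\norm{F_Y}^2\le(1+4\eps)p\Lambda\qquad\text{except with probability }2ne^{-\eps^2p\Lambda/(3R)}.
\end{equation}

We use this twice, noting that $M_{uv}^2\le A_{uv}+(d/n)^2$. First take $Y=U$, $F=M$, $\Lambda=\lambda^2$ and $R=2d$. As $M$ is symmetric, this gives $\norm{M[U,V]}^2\le(1+4\eps)p\lambda^2$. Now condition on the past up to the last draw of $U$, and suppose that this bound holds and that $d(v,U)\le2D$ for all $v$. Take $Y=U'$, $F=M[U,V]$, $\Lambda=(1+4\eps)p\lambda^2$ and $R=3D\ge2D+m(d/n)^2$. We obtain
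\begin{equation}\label{eq:norm}
\norm{M[U,U']}\le(1+4\eps)p\lambda\le(1-\delta+4\eps)D.
\end{equation}
In both applications $p\Lambda/R\ge D/12$, because $\lambda\ge d/2$. So all the exceptional events together have probability at most $8ne^{-\eps^2D/36}$, which is at most $n^{-2}$ by~\eqref{eq:par}.

\emph{Hall's condition.} Suppose that~\eqref{eq:deg} and~\eqref{eq:norm} hold but there is no perfect matching. By Hall's theorem, there are $S\subseteq U$ and $S'\subseteq U'$ with no edges between them and $|S|+|S'|=m+1$. By symmetry, assume that $|S|\le|S'|$. Then $T=U'\setminus S'$ has $|T|<|S|$ and $|T|\le m/2$, and it contains all neighbours of $S$ in $U'$. By~\eqref{eq:deg}, \eqref{eq:M} and~\eqref{eq:norm},
\[
(1-4\eps)D|S|\le e(S,T)\le\frac{\delta d}{n}|S||T|+\norm{M[U,U']}\sqrt{|S||T|}\le\Big(1-\frac\delta2+4\eps\Big)D|S|.
\]
This is impossible, since $8\eps<\delta/2$.
\end{proof}

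\section{Making random connections}

In this section we join two given vertices by a random path that is spread out about as well as a random walk. Let $W$ be thin and let $H=G-W$. Write $P$ for the transition matrix of the simple random walk on $H$, and $\pi(v)=d_H(v)/(2e(H))$ for its stationary distribution. The graph $H$ has at least $(1-\eps)n$ vertices and minimum degree at least $(1-\eps)d$, so
\begin{equation}\label{eq:pi}
0.9/n\le\pi(v)\le1.1/n\qquad\text{for all }v\in V(H).
\end{equation}

\begin{lemma}[Connecting lemma]\label{lem:path}
Let $X\subseteq V(H)$ with $|X|\le2s$, let $x,y\in X$ be distinct, and let $L\le k\le L+2$. There is a random $x$--$y$ path $z_0z_1\cdots z_k$ in $H$, with no internal vertex in $X$, such that for all $j$ and $v$,
\[
\PP(z_j=v)\le6P^j(x,v)+6P^{k-j}(y,v).
\]
\end{lemma}

\begin{proof}
We first check that the walk mixes in $\ell$ steps. The matrix $P$ is similar to the symmetric matrix with entries $A_{uv}/\sqrt{d_H(u)d_H(v)}$. By~\eqref{eq:M}, the latter is the sum of a matrix of rank one and a matrix of norm at most $(1-\delta)/(1-\eps)\le1-\delta/2$. So all its eigenvalues, apart from one copy of $1$, have absolute value at most $1-\delta/2$. As $(1-\delta/2)^\ell\le n^{-2}$, the spectral decomposition and~\eqref{eq:pi} give
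\begin{equation}\label{eq:mix}
\Big|\frac{P^j(u,v)}{\pi(v)}-1\Big|\le\frac{(1-\delta/2)^j}{\sqrt{\pi(u)\pi(v)}}\le\frac12\qquad\text{for all }j\ge\ell.
\end{equation}

Let $z_0,\dots,z_k$ be the random walk from $x$, conditioned on $z_k=y$. Fix $0\le h\le k-\ell$, and forget the vertices strictly between times $h$ and $h+\ell$. By reversibility, a given outcome of the remaining vertices has probability
\[
\frac{P^\ell(z_h,z_{h+\ell})/\pi(z_{h+\ell})}{P^k(x,y)/\pi(y)}\ \prod_{i=0}^{h-1}P(z_i,z_{i+1})\prod_{i=h+\ell}^{k-1}P(z_{i+1},z_i).
\]
The fraction is at most $3$ by~\eqref{eq:mix}. Thus any event concerning $(z_0,\dots,z_h)$ and $(z_k,\dots,z_{h+\ell})$ is at most three times as likely as it is for two independent, unconditioned walks from $x$ and $y$.

Since $k\ge3\ell$, for any two times we can choose $h$ so that neither is forgotten. In particular,
\begin{equation}\label{eq:marg}
\PP(z_j=v)\le3P^j(x,v)+3P^{k-j}(y,v).
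\end{equation}
Moreover, a step of an unconditioned walk lands on any previously specified vertex with probability at most $1/((1-\eps)d)$. So for distinct $i,j\in[k-1]$ and $u\in X$, each of the events $z_i=z_j$ and $z_j=u$ has probability at most $4/d$. There are at most $k^2+2sk\le6sL$ such events, so by~\eqref{eq:par}, with probability at least $1/2$ none of them occurs. Conditioning on this gives the required path and at most doubles the bound in~\eqref{eq:marg}.
\end{proof}

\section{Ladders}

\subsection{Absorbing a cycle}

The following gadget, shown in Figure~\ref{fig}, can absorb any cycle that passes through a prescribed path.

\begin{defn}
An \emph{$(x,y)$-ladder with ports $a,b$} consists of the following paths, which are disjoint except for the named vertices they share:
\begin{itemize}
\item two \emph{rails} $xv_1\cdots v_ry$ and $xa'b'u_1\cdots u_ry$;
\item for each $j\in[r]$, a \emph{rung} $R_j$ joining $u_j$ to $v_j$;
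\item two \emph{tails}, joining $a$ to $a'$ and $b'$ to $b$.
\end{itemize}
The \emph{handle} is the $a$--$b$ path formed by the tails and the edge $a'b'$. The \emph{body} is the set of vertices of the ladder that are not on the handle.
\end{defn}

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=1.25cm,y=0.75cm,
 dot/.style={circle,fill,inner sep=1.6pt},
 wavy/.style={decorate,decoration={snake,amplitude=1.3pt,segment length=6pt}}]
\draw (0,0)--(1,1)--(2,1)--(3,1) (3,-1)--(4,-1) (4,1)--(5,1) (5,-1)--(6,-1) (6,1)--(7,0);
\draw[line width=1.7pt] (0,0)--(3,-1) (3,1)--(4,1) (4,-1)--(5,-1) (5,1)--(6,1) (6,-1)--(7,0);
\foreach \j in {1,2,3,4}{
 \draw[wavy] ({\j+2},1)--({\j+2},-1);
 \node[dot,label=above:$u_{\j}$] at ({\j+2},1) {};
 \node[dot,label=below:$v_{\j}$] at ({\j+2},-1) {};}
\draw[wavy] (1,1)--(1,2.4);
\draw[wavy] (2,1)--(2,2.4);
\node[dot,label=left:$x$] at (0,0) {};
\node[dot,label=right:$y$] at (7,0) {};
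\node[dot,label=below:$a'$] at (1,1) {};
\node[dot,label=below:$b'$] at (2,1) {};
\node[dot,label=left:$a$] at (1,2.4) {};
\node[dot,label=right:$b$] at (2,2.4) {};
\end{tikzpicture}
\caption{A ladder with $r=4$. Wavy lines are paths. The rungs and the thick edges form a path through the body. The thin edges are used to absorb a cycle.}
\label{fig}
\end{figure}

\begin{prop}\label{prop:ladder}
The body of an $(x,y)$-ladder is the vertex set of an $x$--$y$ path. If a cycle $\Gamma$ contains the handle and avoids the body, then the union of the body and $V(\Gamma)$ is also the vertex set of an $x$--$y$ path.
\end{prop}

\begin{proof}
Starting at either end of $R_1$, we can traverse $R_1,\dots,R_r$ in order, moving from each rung to the next along a rail edge, and then step to $y$. For the first path, go from $x$ to $v_1$ and continue in this way. For the second, go from $x$ to $a'$, follow $\Gamma-a'b'$ to $b'$, step to $u_1$, and continue in this way.
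\end{proof}

\subsection{Finding a thin chain of ladders}\label{sec:chain}

We now build $m-1$ ladders in a row. To arrange divisibility, choose $q\in\{0,\dots,m-1\}$ so that
\[
w:=1+(m-1)(L^2+2L+2)+q\equiv n\pmod m.
\]
Write $W_i$ for the set of vertices used by the end of step $i$ of the process below, with $W_{-1}=\varnothing$.

In step $0$, draw $x_0$. In step $i$, for $1\le i\le m-1$, first draw $a_i$, $b_i$ and $x_i$. If $W_{i-2}$ is not thin, do nothing more in this step. Otherwise, build an $(x_{i-1},x_i)$-ladder with ports $a_i,b_i$, one path at a time:
\begin{enumerate}
\item choose the two rails, of lengths $L$ and $L+2$;
\item choose the $L-1$ rungs and the two tails, all of length $L$, except that the tail at $a_i$ has length $L+1$ if $i\le q$.
\end{enumerate}
Each path is sampled from Lemma~\ref{lem:path} with $H=G-W_{i-2}$, taking $X$ to be the set of vertices of $H$ used so far. We work in $G-W_{i-2}$ because this graph is determined before either end of the ladder is drawn.

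A step that builds a ladder uses $3+2L+(L+1)(L-1)=L^2+2L+2$ new vertices, or one more if $i\le q$. This is at most $s$, so $|X|\le2s$ as the lemma requires. In total the process uses at most $w\le ms\le\eps n/2$ vertices. Let $W=W_{m-1}$. If $W$ is thin, then so is every $W_i$, so all the ladders are built and $|W|=w$.

\begin{lemma}\label{lem:thin}
With probability at least $1-1/n$, the set $W$ is thin.
\end{lemma}

\begin{proof}
Fix $i\ge1$ and condition on the history $\mathcal F_{i-2}$ up to the end of step $i-2$. We claim that each of the vertices chosen in step $i$ takes any given value with probability at most $400/n$. If $W_{i-2}$ is not thin, this follows from~\eqref{eq:draw}.

Otherwise, $H=G-W_{i-2}$ and its $P$ and $\pi$ are now fixed. Call a random vertex of $H$ \emph{$\kappa$-spread} if it equals each $v$ with probability at most $\kappa\pi(v)$. The draws $x_{i-1},a_i,b_i,x_i$ are all still to be made, so they are $2$-spread by~\eqref{eq:draw} and~\eqref{eq:pi}. If both ends of a path sampled from Lemma~\ref{lem:path} are $\kappa$-spread, then each of its vertices is $12\kappa$-spread. To see this, average the bound in that lemma, which does not depend on $X$, over the two ends and use $\pi P=\pi$. Hence the vertices of the rails are $24$-spread, and those of the rungs and tails are $288$-spread. The claim follows from~\eqref{eq:pi}.

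Now fix $v\in V$, and let $X_i=d(v,W_i\setminus W_{i-1})$. Then $0\le X_i\le s$, and the claim gives $\E(X_i\mid\mathcal F_{i-2})\le400sd/n$. By~\eqref{eq:par}, these conditional expectations sum to at most $400sD\le\eps d/5$. Apply Corollary~\ref{cor:conc} to the odd and the even steps separately, with $N=\eta=1$, $R=s$ and $\mu=\eps d/5$. Each of the two sums is at most $2\eps d/5$, except with probability $2e^{-\eps d/(15s)}\le n^{-3}$. When both bounds hold, $d(v,W)\le1+4\eps d/5\le\eps d$. A union bound over $v$ completes the proof.
\end{proof}

\section{Assembling the Hamilton cycle}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first extend the chain of ladders to a $2$-factor, using matchings between random layers. The ladders then merge its cycles into one.

\medskip
\noindent\textbf{Part 1.} Run the process of Section~\ref{sec:chain}, and let $t=(n-w)/m$. Make $tm$ further draws, and split them in order into sets $V_1,\dots,V_t$ of size $m$. Put
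\[
V_0=\{b_1,\dots,b_{m-1},x_{m-1}\},\qquad V_{t+1}=\{x_0,a_1,\dots,a_{m-1}\}.
\]
Each of $V_0,\dots,V_{t+1}$ is then the set of outcomes of $m$ specified draws.

Given the chain, the sets $V_1,\dots,V_t$ are exchangeable. So, for any one $j\in\{0,\dots,t\}$, we can generate the chain together with $V_j$ and $V_{j+1}$ by making at most $2m$ draws after the chain is built. This shorter process uses at most $w+2m\le\eps n$ vertices. In it, one of the two sets is drawn entirely before the other, and all other used vertices lie in $W$. By Lemma~\ref{lem:match}, the probability that $W$ is thin and $G[V_j,V_{j+1}]$ has no perfect matching is at most $n^{-2}$.

By Lemma~\ref{lem:thin} and a union bound over $j$, there is an outcome in which $W$ is thin and all $t+1$ perfect matchings exist. Fix such an outcome. All the ladders have been built, and $V_1,\dots,V_t$ partition $V\setminus W$.

\medskip
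\noindent\textbf{Part 2.} Concatenate the paths through the bodies of the ladders given by Proposition~\ref{prop:ladder}. This gives a path $Q$ from $x_0$ to $x_{m-1}$. Together with the $m-1$ handles, it partitions $W$ into $m$ paths from $V_{t+1}$ to $V_0$. The matchings form $m$ disjoint paths from $V_0$ to $V_{t+1}$ whose interiors partition $V\setminus W$. The union of the two families is a $2$-factor of $G$, and each of its cycles contains $Q$ or a handle.

Let $\Gamma_0$ be the cycle containing $Q$. Every other cycle $\Gamma$ avoids all the bodies and contains the handle of some ladder, say the $i$th. Choose one such $i$ for each $\Gamma$; different cycles receive different indices. Using Proposition~\ref{prop:ladder}, replace the segment of $Q$ from $x_{i-1}$ to $x_i$ by a path with the same ends that also covers $V(\Gamma)$. These replacements turn $\Gamma_0$ into a Hamilton cycle of $G$.
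\end{proof}

\begin{thebibliography}{99}

\bibitem{BMMP} C.~Bowtell, R.~Montgomery, A.~M\"uyesser, and A.~Pokrovskiy. A proof of Andersen's rainbow path conjecture for large $n$. arXiv:2608.06369, 2026.

\bibitem{BJ} D.~Brada\v{c} and O.~Janzer. Hamiltonicity of regular sublinear expanders. arXiv:2605.15043, 2026.

\bibitem{DMMPS} N.~Dragani\'c, R.~Montgomery, D.~Munh\'a Correia, A.~Pokrovskiy, and B.~Sudakov. Hamiltonicity of expanders: optimal bounds and applications. arXiv:2402.06603, 2024.

\bibitem{FHMV} A.~Ferber, J.~Han, D.~Mao, and R.~Vershynin. Hamiltonicity of sparse pseudorandom graphs. \emph{Combin. Probab. Comput.}, 34(4):596--620, 2025.

\bibitem{HMMP} J.~Hyde, N.~Morrison, A.~M\"uyesser, and M.~Pavez-Sign\'e. Spanning trees in pseudorandom graphs via sorting networks. \emph{Proc. Amer. Math. Soc.}, 153(6):2353--2367, 2025.

\bibitem{KS} M.~Krivelevich and B.~Sudakov. Sparse pseudo-random graphs are Hamiltonian. \emph{J. Graph Theory}, 42(1):17--33, 2003.

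\bibitem{KO} D.~K\"uhn and D.~Osthus. On P\'osa's conjecture for random graphs. \emph{SIAM J. Discrete Math.}, 26(3):1440--1457, 2012.

\bibitem{Mon} R.~Montgomery. Spanning trees in random graphs. \emph{Adv. Math.}, 356:106793, 2019.

\bibitem{Muy} A.~M\"uyesser. Hamiltonicity of mildly pseudorandom regular graphs. arXiv:2609.35766, 2026.

\bibitem{Tropp} J.~A. Tropp. Freedman's inequality for matrix martingales. \emph{Electron. Commun. Probab.}, 16:262--270, 2011.

\end{thebibliography}

\end{document}
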